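\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{situation}[theorem]{Situation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
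\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}\newcommand{\bGm}{\mathbb G_m}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bR}{\mathbf R}\newcommand{\bL}{\mathbf L}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\cEnd}{\mathcal End}\newcommand{\cHom}{\mathcal Hom}
\newcommand{\cExt}{\mathcal Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\module}{mod}\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\divisor}{div}

\title{On stacky threefolds and noncommutative threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cA$ be a tame order over a normal complex threefold $X$ such that $X$, with the ramification divisor of $\cA$, is of klt type. We prove that $\cA$ is Cohen--Macaulay if and only if it has a rational resolution by an Azumaya algebra on a smooth Deligne--Mumford stack birational to $X$. In particular such an order is the derived direct image of an Azumaya algebra. This applies to every Cohen--Macaulay order of global dimension $3$, and shows that its derived category is a semiorthogonal component of the derived category of a $\mu_N$-gerbe over a smooth three-dimensional orbifold. This carries the correspondence of Faber, Ingalls, Okawa and Satriano between noncommutative surfaces and stacks to dimension three, where we show that one cannot ask for an equivalence. The stack is constructed through a sequence of Koll\'ar components, weighted blow-ups, and blow-ups of curves.
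\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A basic problem about algebras which are finite over their centres is to decide how much of their homological algebra comes from commutative geometry. In low dimension all of it does, once stacks are allowed. Chan and Ingalls~\cite{CI04} related hereditary orders on curves to smooth Deligne--Mumford curves. Building on Reiten and Van den Bergh~\cite{RVdB}, Faber, Ingalls, Okawa and Satriano~\cite{FIOS} showed that a tame order of global dimension $2$ on a complex surface $X$ is Morita equivalent to an Azumaya algebra on a smooth stack with coarse space $X$. Two examples show what changes in dimension three.

\begin{example}\label{ex:conifold}
Let $R=\bC[a,b,c,d]/(ad-bc)$ and $\cA=\End_R(R\oplus(a,b))$. This order has global dimension $3$, but $\Spec R$ is not the coarse space of a smooth Deligne--Mumford stack. On the other hand $\cA=\bR\pi_*\cEnd(\cO\oplus\cO(1))$ for a small resolution $\pi$. So the centre has to be modified birationally.
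\end{example}

\begin{example}\label{ex:sklyanin}
For general $\lambda\in\bC$ the Sklyanin algebra
\[
\cA=\bC\langle x,y,z\rangle/(yz+zy-\lambda x^2,\ zx+xz-\lambda y^2,\ xy+yx-\lambda z^2)
\]
is an order of global dimension $3$. No Azumaya algebra on any birational orbifold model of its centre is derived equivalent to it over the centre (Proposition~\ref{prop:sharp}). So equivalences have to be replaced by embeddings.
\end{example}

In~\cite[Question~1.3]{FIOS} it is asked when $\module\cA$ is a component of the category of sheaves on a stack, and when $\cA$ is the direct image of the endomorphism algebra of a vector bundle. The same paper suggests allowing semiorthogonal components. In view of the examples, the questions take the following form beyond surfaces.

\begin{question}\label{q:main}
Let $\cA$ be an order over a variety $X$.
\begin{itemize}
\item When is $\Db\module\cA$ a semiorthogonal component of the derived category of a smooth Deligne--Mumford stack whose coarse space is birational to $X$?
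\item When is $\cA\simeq\bR\pi_*\cEnd(V)$ for a vector bundle $V$ on such a stack?
\end{itemize}
\end{question}

We show that both statements hold for every smooth noncommutative threefold, in the following sense. We work over $\bC$ throughout.

\begin{definition}\label{def:order}
Let $X$ be a normal quasi-projective threefold. An \emph{order} over $X$ is a coherent $\cO_X$-subalgebra $\cA$ of a central simple $\bC(X)$-algebra $Q$ which spans $Q$.
\begin{itemize}
\item $\cA$ is \emph{tame} if it is reflexive, and hereditary in codimension one. We then put $\Delta_\cA=\sum_D(1-1/e_D)D$, where $e_D$ is the ramification index of $\cA$ along the prime divisor $D$.
\item $\cA$ is \emph{Cohen--Macaulay} if it is so as an $\cO_X$-module.
\item $\cA$ is \emph{smooth} if it is Cohen--Macaulay and has global dimension $3$ on every nonempty affine open set. Equivalently it is homologically homogeneous, and it is then tame~\cite[\S2]{SVdB}.
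\end{itemize}
\end{definition}

An \emph{orbifold} is a smooth, separated, irreducible Deligne--Mumford stack of finite type with trivial generic stabilizer and quasi-projective coarse space. A pair $(X,\Delta)$ is \emph{of klt type} if $(X,\Delta+\Delta')$ is klt for some $\bQ$-divisor $\Delta'\ge0$. The next definition is modelled on the usual notion of a rational resolution of a variety.

\begin{definition}\label{def:rational}
A \emph{rational resolution} of $\cA$ consists of an orbifold $\cY$, a proper birational morphism $\pi\colon\cY\to X$, and an Azumaya algebra $\cB$ on $\cY$ with generic fibre $Q$, such that
\[
\pi_*\cB=\cA,\qquad R^i\pi_*\cB=R^i\pi_*(\cB\otimes\omega_\cY)=0\quad(i>0).
\]
\end{definition}

Our main result makes no assumption on the global dimension.

\begin{theorem}\label{thm:main}
Let $\cA$ be a tame order over a threefold $X$ such that $(X,\Delta_\cA)$ is of klt type. Then $\cA$ has a rational resolution if and only if it is Cohen--Macaulay.
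\end{theorem}

Smooth orders satisfy the hypothesis, and we obtain the answer to Question~\ref{q:main}.

\begin{theorem}\label{thm:smooth}
Let $\cA$ be a smooth order of degree $N$ over a threefold $X$. There are an orbifold $\cY$, proper and birational over $X$, a $\mu_N$-gerbe $\cG$ over $\cY$, and a $1$-twisted vector bundle $V$ on $\cG$ such that $\cA\simeq\bR\rho_*\cEnd(V)$, where $\rho\colon\cG\to X$ is the projection. Moreover there is an $\cO_X$-linear admissible embedding
\[
\Db\module\cA\hookrightarrow\Db\coh^{(1)}\cG
\]
into the derived category of $1$-twisted coherent sheaves.
\end{theorem}

The first corollary is the three-dimensional case of the problem left open before~\cite[Corollary~1.6]{FIOS}.

\begin{corollary}\label{cor:geometric}
If $\cA$ is a smooth order over a projective threefold, then $\Db\module\cA$ is a geometric noncommutative scheme in the sense of~\cite{Orlov}.
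\end{corollary}

Indeed, $\Db\coh^{(1)}\cG$ is a direct factor of $\Db\coh\cG$. The stack $\cG$ is smooth and projective by~\cite{Kresch}, so~\cite[Theorem~6.4]{BLS} applies to it. The second corollary covers all modifying modules, whether or not a crepant resolution exists.

\begin{corollary}\label{cor:modifying}
Let $M$ be a nonzero reflexive sheaf on a threefold $X$ of klt type, and suppose that $\cEnd(M)$ is Cohen--Macaulay. Then $\cEnd(M)\simeq\bR\pi_*\cEnd(V)$ for a vector bundle $V$ on an orbifold which is proper and birational over $X$.
\end{corollary}

Let us compare with earlier work. Van den Bergh~\cite{VdB}, following Bridgeland, King and Reid~\cite{BKR}, showed that a noncommutative crepant resolution of a Gorenstein threefold is derived equivalent to a crepant resolution. This treats smooth orders which are unramified and have trivial Brauer class. The resolution there is a fine moduli space of representations, and Example~\ref{ex:sklyanin} shows that the statement fails once a Brauer class is present. \v Spenko and Van den Bergh~\cite{SpVdB} embedded their noncommutative crepant resolutions of reductive quotient singularities, in any dimension, into the Kirwan resolution. They use the presentation of the centre as a quotient. De Deyn~\cite{DeDeyn} recently showed that every order, in any dimension, maps to an Azumaya algebra $\cB$ on a birational smooth stack, with $\pi_*\cB=\cA$ when $\cA$ is maximal. He also announces an application to geometricity. His theorem gives no control of the higher direct images, and their vanishing is the content of Theorem~\ref{thm:main}.

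\medskip

We construct morphisms
\[
\cG\longrightarrow\cY\longrightarrow\cX_o\longrightarrow X
\]
and an algebra on each space whose derived direct image is $\cA$.

\begin{enumerate}
\item The orbifold $\cX_o$ is reached by extracting one divisor at a time, each over a point. We begin with Koll\'ar components. After that every remaining singularity is a finite quotient of a deformation of a Du Val singularity, and weighted blow-ups lower its Milnor number. We take a root along each new divisor, of an order so divisible that the Brauer class does not ramify and the canonical class is relatively nonpositive.
\item Across each new divisor we extend the algebra as the endomorphism algebra of a lattice of maximal degree. Maximality forces $R^1$ to vanish. By duality and the sign of the canonical class it also forces $R^2$ to vanish, and the two statements together show that the new order is again Cohen--Macaulay.
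\item The resulting algebra on $\cX_o$ can fail to be Azumaya at finitely many points. We remove these by blowing up smooth curves, which gives $\cY$. Finally $\cG$ is the gerbe of the Azumaya algebra on $\cY$.
\end{enumerate}

The lattices in (2) are twisted and stacky versions of the optimal extensions of Chen and Sun~\cite{CS}, which rest on Langton's elementary modifications~\cite{Langton}; see also Hada~\cite{Hada} for general quasi-regular valuations. What we add is the vanishing theorem for them. Step (1) is in the spirit of the resolution of terminal threefolds by extractions of divisors over points~\cite{Chen}. Our argument is confined to dimension three, for the reason given in Remark~\ref{rem:higher}, and we do not know whether Theorem~\ref{thm:smooth} holds in higher dimension.

\section{Orders and orbifolds away from finitely many points}\label{sec:prelim}

Modules are right modules, and points are closed unless stated otherwise. We follow~\cite{KM} for singularities of pairs.

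\subsection{Review of orbifolds}

A \emph{standard pair} $(X,\Delta)$ is a normal quasi-projective threefold with a divisor $\Delta=\sum(1-1/e_D)D$, where the $e_D$ are positive integers, almost all equal to $1$. If $p\colon\cX\to X$ is the coarse space of a three-dimensional orbifold and $e_D$ is the order of the generic stabilizer over $D$, we call $\Delta$ the \emph{branch divisor}. Then $K_\cX=p^*(K_X+\Delta)$. The functor $p_*$ is exact, and preserves reflexive sheaves and Cohen--Macaulay sheaves.

\begin{definition}
Let $x$ be a point of a standard pair and let $R=\cO_{X,x}^h$ be the henselian local ring. A \emph{chart} $(S,G)$ at $x$ is the normalization $S$ of $R$ in a finite Galois extension of $\Frac R$ with group $G$, such that every prime divisor of $\Spec S$ lying over a prime divisor $D\subset X$ has ramification index $e_D$. We call $x$ an \emph{orbifold point} if it has a regular chart.
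\end{definition}

On a chart, $K_X+\Delta$ pulls back to the canonical class. A chart spreads out to a finite cover of an \'etale neighbourhood of $x$, and we use this to apply results about varieties to charts.

\begin{lemma}\label{lem:orbifold}
Let $(X,\Delta)$ be a standard pair.
\begin{enumerate}
\item The orbifold points form an open set, which is the coarse space of a unique orbifold with branch divisor $\Delta$.
\item If $x$ has a chart whose completion is a quotient singularity, then $x$ is an orbifold point.
\item If $(X,\Delta)$ is klt, then all but finitely many points are orbifold points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is standard. Regular charts spread out to a quasi-finite map $U\to X$ with $U$ smooth. By Abhyankar's lemma and purity, the normalization of $U\times_XU$ is an \'etale groupoid over $U$, as in~\cite[Proposition~2.8]{Vistoli}. For uniqueness see~\cite[Theorem~1]{GS}.

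(2) By Artin approximation~\cite[Corollary~2.6]{Artin}, the chart $S$ has a finite regular local extension $T$ which is \'etale in codimension one. By purity $T$ is the maximal normal extension of $S$ which is \'etale in codimension one. So it is Galois over $R$, and is a regular chart.

(3) Locally on $X$, the index one cover of $(X,\Delta)$ is a cyclic cover with ramification indices $e_D$, and it is klt~\cite[\S2.3]{Kollar}. A klt variety has quotient singularities outside a closed set of codimension at least three~\cite[Proposition~9.3]{GKKP}. Now apply (2).
\end{proof}

\subsection{Models}

The following lemma is the codimension one part of~\cite[Section~5]{RVdB} and~\cite{FIOS}.

\begin{lemma}\label{lem:hereditary}
Let $O$ be a discrete valuation ring containing $\bC$, with uniformizer $t$. Let $\Lambda$ be a hereditary $O$-order in a central simple algebra $Q$, with radical $J$ and ramification index $e$, so that $J^e=t\Lambda$. Let $r$ be a multiple of $e$ and $O'=O[s]/(s^r-t)$. Then
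\[
\Lambda'=\sum_{i\in\bZ}J^is^{-ir/e}O'\subset Q\otimes_OO'
\]
is a $\mu_r$-stable Azumaya $O'$-order whose ring of invariants is $\Lambda$.
\end{lemma}

\begin{proof}
We may pass to the strict henselization. Then $Q$ is split, $\Lambda$ is the stabilizer of a strictly decreasing chain of lattices $(L_j)_{j\in\bZ}$ with $L_{j+e}=tL_j$, and $J^i$ consists of the maps sending each $L_j$ into $L_{j+i}$~\cite[\S39]{Reiner}. A basis adapted to the chain shows that $\Lambda'$ is the endomorphism algebra of $\sum_jL_js^{-jr/e}O'$. Its invariants are the sum of the $t^mJ^i$ with $me+i\ge0$, which is $\Lambda$.
\end{proof}

Let $\cB$ be a reflexive algebra on a three-dimensional orbifold which is Azumaya in codimension one. It is locally free outside a finite set. It is Azumaya wherever it is locally free, since there $\cB\otimes\cB^{\mathrm{op}}\to\cEnd(\cB)$ is a map of vector bundles which is invertible in codimension one.

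\begin{definition}
A \emph{model} $(X,\Delta,\cB)$ is a klt standard pair together with an Azumaya algebra $\cB$ on the orbifold $p\colon\cX^\circ\to X^\circ$ of $(X^\circ,\Delta)$, for some open set $j\colon X^\circ\hookrightarrow X$ of orbifold points with finite complement. Its \emph{direct image} is the reflexive order $j_*p_*\cB$. The model is \emph{Cohen--Macaulay} if its direct image is.
\end{definition}

Removing finitely many further points from $X^\circ$ does not change the direct image, and we do so freely. We do not require $\Delta$ to be the ramification divisor of the direct image.

\begin{lemma}\label{lem:model}
A tame order $\cA$ such that $(X,\Delta_\cA)$ is klt is the direct image of a model $(X,\Delta_\cA,\cB)$.
\end{lemma}

\begin{proof}
Over $\Spec\cO_{X,D}$ the orbifold of Lemma~\ref{lem:orbifold} is the $e_D$-th root stack. Let $\cB$ be the reflexive subalgebra of $Q$ whose localizations in codimension one are given by Lemma~\ref{lem:hereditary}. It is Azumaya outside a finite set. Its direct image agrees with $\cA$ in codimension one, and both are reflexive.
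\end{proof}

\subsection{A vanishing criterion}

Each step of the construction is checked with the following lemma.

\begin{lemma}\label{lem:criterion}
Let $f\colon Z\to X$ be a projective birational morphism of normal threefolds, let $\Sigma\subset X$ be finite, and put $F=f^{-1}(\Sigma)$. Let $\cA$ be a Cohen--Macaulay order on $X$, and let $\cA'$ be a reflexive order on $Z$ such that $\bR f_*\cA'=\cA$ over $X\setminus\Sigma$. Let $\Sigma'\subset F$ be a finite set such that $\cA'$ is Cohen--Macaulay on $Z'=Z\setminus\Sigma'$. Assume that
\begin{enumerate}
\item[(a)] $H^1_{F\cap Z'}(Z',\cA')=0$, and
\item[(b)] $R^2f_*\cA'=0$.
\end{enumerate}
Then $\cA'$ is Cohen--Macaulay and $\bR f_*\cA'=\cA$. Both assumptions hold if the fibres of $f$ have dimension at most one.
\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Since $\cA$ has depth three along $\Sigma$,
\[
H^0(Z\setminus F,\cA')=H^0(X,\cA),\qquad H^1(Z\setminus F,\cA')=H^1(X\setminus\Sigma,\cA)=0.
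\]
By (a) it follows that $H^0(Z',\cA')=H^0(X,\cA)$ and $H^1(Z',\cA')=0$. As $\cA'$ is reflexive, $H^i_{\Sigma'}(\cA')=0$ for $i\le1$. So $f_*\cA'=\cA$, and there is an exact sequence
\[
0\to H^1(Z,\cA')\to H^1(Z',\cA')\to H^2_{\Sigma'}(\cA')\to H^2(Z,\cA').
\]
With (b) this gives $R^1f_*\cA'=0$ and $H^2_{\Sigma'}(\cA')=0$, which proves the first claim. If the fibres have dimension at most one, then (b) is clear, and (a) holds because $\cA'$ is reflexive and $F$ has codimension at least two.
\end{proof}

\section{The extractions $(Z,\Delta_r)$}\label{sec:extractions}

This section concerns only the centre. We count a smooth surface germ as a Du Val singularity of Milnor number $0$.

\begin{definition}
A point of a standard pair has \emph{type} $\le\mu$ if it has a chart $(S,G)$ with a $G$-stable principal ideal $(t)$ such that $S/tS$ is a Du Val singularity of Milnor number at most $\mu$.
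\end{definition}

A point of type $\le0$ is an orbifold point. Near a point of type $\le\mu$ the pair is klt: the ring $S$ is Gorenstein, it is klt by inversion of adjunction~\cite[Theorem~5.50]{KM}, and~\cite[Proposition~5.20]{KM} applies.

\begin{definition}\label{def:good}
Let $x$ be a point of a klt standard pair $(X,\Delta)$. Let $f\colon Z\to X$ be a projective morphism from a normal variety which is an isomorphism over $X\setminus x$, such that $E=f^{-1}(x)$ is a prime divisor and $-E$ is $\bQ$-Cartier and $f$-ample. Put
\[
\Delta_r=f_*^{-1}\Delta+(1-1/r)E.
\]
A positive integer $r$ is \emph{allowed} if $(Z,\Delta_r)$ has, at every point of $E$, a chart in which the reduced preimage of $E$ is a Cartier divisor with a Du Val singularity. We call $f$ a \emph{good extraction} if every positive integer has an allowed multiple. It is \emph{of type} $\le\mu$ if the multiples and charts can be chosen with Milnor numbers at most $\mu$, and in that case only such multiples are called allowed.
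\end{definition}

\begin{lemma}\label{lem:good}
Let $f$ be a good extraction and let $r$ be allowed. Then $(Z,\Delta_r)$ is klt and $E$ is normal. Outside a finite subset of $E$, the points of $E$ are orbifold points and the reduced preimage of $E$ in the orbifold is smooth.
\end{lemma}

\begin{proof}
The first claim was noted above. The henselian local rings of $E$ are the normal rings $(S/tS)^G$. Spread out a chart at $z\in E$. Away from the point over $z$, the divisor $t=0$ is smooth, and so the chart is smooth along it. Thus the last claim holds in a punctured neighbourhood of $z$ in $E$, and $E$ is quasi-compact.
\end{proof}

\begin{lemma}\label{lem:kollar}
Every point of a klt standard pair has a good extraction.
\end{lemma}

\begin{proof}
By~\cite[Lemma~1]{Xu} there is a morphism $f$ as in the first part of Definition~\ref{def:good} such that $(Z,f_*^{-1}\Delta+E)$ is plt. The divisor $E$ is called a Koll\'ar component. We show that every $r$ is allowed.

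The divisors $D_1=K_Z+f_*^{-1}\Delta$ and $D_2=E/r$ are $\bQ$-Cartier. Near $z\in E$ write $nD_i=\divisor(g_i)$, and let $S$ be the normalization of $\cO^h_{Z,z}$ in the field generated by $g_1^{1/n}$ and $g_2^{1/n}$. This is a Kummer extension. Its ramification index along a prime divisor is the least common denominator of the coefficients of that divisor in $D_1$ and $D_2$. So $S$ is a chart of $(Z,\Delta_r)$, and $t=g_2^{1/n}$ defines the reduced preimage $\widetilde E$ of $E$.

The canonical divisor $K_S$ is the pullback of $D_1+(r-1)D_2$, so it is Cartier. The pair $(\Spec S,\widetilde E)$ is plt by~\cite[Proposition~5.20]{KM}. Hence $\widetilde E$ is normal and klt~\cite[5.50, 5.51]{KM}, with Cartier canonical divisor. So it is Du Val.
\end{proof}

\begin{lemma}\label{lem:filtration}
Let $(S,G)$ be a chart at a point $x$ of a klt standard pair. Suppose that $\widehat S$ is presented as a power series ring or as a hypersurface, with positive integral weights on the variables such that the filtration by weighted order is $G$-stable. Let $C=\Spec\gr S$. If the stack $[(C\setminus0)/\bGm]$ has only Du Val singularities of Milnor number at most $\mu$, then $x$ has a good extraction of type $\le\mu$.

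In particular, every orbifold point has a good extraction of type $\le 0$.
\end{lemma}

\begin{proof}
The cone $C$ is an affine space or a hypersurface, and it is regular in codimension one. So it is normal and irreducible. Let $I_k\subset S$ be the ideal of elements of order at least $k$, with $I_k=S$ for $k\le0$. The ideals $I_k^G\subset R=\cO^h_{X,x}$ have finite colength, so they come from ideal sheaves $J_k$ on $X$ which are trivial away from $x$. The algebra $\bigoplus_{k\ge0}J_k$ is finitely generated, as one checks after completion. Put $Z=\Proj_X\bigoplus J_k$.

Given a positive integer $n$, consider the graded ring
\[
\cR=\bigoplus_{k\in\bZ}I_{\lceil k/n\rceil}s^{-k}\subset S[s,s^{-1}],\qquad\deg s=-1.
\]
Then $\cR[s^{-1}]=S[s,s^{-1}]$, and $\cR/s\cR$ is $\gr S$ with its degrees multiplied by $n$. So $\cR$ is normal. Let $W=\Spec\cR\setminus V(\cR_{>0})$ and $\cW=[W/(G\times\bGm)]$. This is a normal Deligne--Mumford stack with coarse space $\Proj\cR_{\ge0}^G=Z\times_X\Spec R$. Where $s\ne0$, it is the quotient by $G$ of the punctured spectrum of $S$. The divisor $s=0$ is $[(C\setminus0)/(G\times\bGm)]$.

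It follows that $Z$ is normal and that its fibre over $x$ is a prime divisor $E$. For divisible $k$ the ideal $J_k\cO_Z$ is invertible and relatively ample, so $-E$ is $\bQ$-Cartier and relatively ample. Let $r$ be the order of the generic stabilizer of $\cW$ along $s=0$. This stabilizer contains $\mu_n\subset\bGm$, so $n$ divides $r$. The strictly henselian local rings of $\cW$, with their stabilizer groups, are charts of $(Z,\Delta_r)$. In them the divisor $s=0$ is Cartier, and has the singularities of $[(C\setminus0)/\bGm]$.

For the last statement take the $\fm$-adic filtration of a regular chart.
\end{proof}

We recall two facts about a weighted homogeneous Du Val equation $\phi\in\bC[x_1,x_2,x_3]$ of degree $d$ and Milnor number $\mu\ge1$; see~\cite[\S\S6.5, 8.7]{Slodowy}. Let $M$ be a graded complement to the Jacobian ideal, so that the surfaces $\phi+m=0$ for $m\in M$ form the semiuniversal deformation. First, $M$ lies in degrees less than $d$. Second, for $m\ne0$ the singularities of $\phi+m=0$ are Du Val, and their Dynkin diagrams form a proper subdiagram of that of $\phi$. In particular their Milnor numbers are less than $\mu$.

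\begin{lemma}\label{lem:weighted}
Let $x$ be a point of type $\le\mu$ of a klt standard pair. If $x$ is not an orbifold point, then it has a good extraction of type $\le\mu-1$.
\end{lemma}

\begin{proof}
Take $(S,G)$ and $t$ as in the definition. By averaging we may assume that $t$ is an eigenvector of $G$. The ring $\widehat S/t\widehat S$ is singular, so it is $\bC[[u,v]]^\Gamma$ with $1\neq\Gamma\subset\mathrm{SL}_2$. The lifts to $\bC[[u,v]]$ of the automorphisms induced by $G$ form a finite group containing $\Gamma$, which we linearize. Then $G$ acts by graded automorphisms on $\bC[u,v]^\Gamma$. Choose homogeneous generators $x_1,x_2,x_3$ of this ring which span a $G$-stable subspace. Their relation $\phi$, of degree $d$, is an eigenvector with some character $\chi$. Lifting the generators and the relation equivariantly, we obtain
\[
\widehat S=\bC[[x_1,x_2,x_3,t]]/(\Psi),\qquad \Psi(x,0)=\phi,
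\]
where $G$ acts linearly and $\Psi$ has character $\chi$.

Choose the complement $M$ to be $G$-stable. We can arrange that
\begin{equation}\label{eq:normalform}
\Psi=\phi+\sum_{j\ge1}t^jm_j,\qquad m_j\in M.
\end{equation}
Indeed, suppose this holds modulo $t^j$. Write the coefficient of $t^j$ as $m_j+\xi(\phi)$, with $m_j\in M$ and $\xi$ a formal vector field in the $x_i$. By averaging we may take $t^j\xi$ to be $G$-invariant. The equivariant substitution $x_i\mapsto x_i-t^j\xi(x_i)$ gives~\eqref{eq:normalform} modulo $t^{j+1}$, and these substitutions converge.

If all $m_j$ were zero, $x$ would be an orbifold point by Lemma~\ref{lem:orbifold}(2). For $m_j\ne0$ let $o_j<d$ be the least degree occurring in $m_j$. Give $t$ the weight
\[
\tau=\max_j\frac{d-o_j}{j}>0,
\]
and rescale all weights to be integers. The resulting filtration is $G$-stable. The initial form $\Psi_0$ of $\Psi$ satisfies $\Psi_0(x,0)=\phi$ and $\Psi_0(x,1)=\phi+m$ with $m\in M$. Different $j$ contribute to $m$ in different degrees, so $m\ne0$.

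Now $C=\{\Psi_0=0\}$ is smooth at its nonzero points with $t=0$, because $\phi$ has an isolated singularity. The part of $[(C\setminus0)/\bGm]$ where $t\ne0$ has the surface $\phi+m=0$ as an \'etale cover. So Lemma~\ref{lem:filtration} applies with $\mu-1$.
\end{proof}

\section{The orbifold $(\cX_o,\cB_o)$}\label{sec:lattice}

We now lift Cohen--Macaulay models along good extractions. This is the main step.

\begin{proposition}\label{prop:lift}
Let $(X,\Delta,\cB)$ be a Cohen--Macaulay model with direct image $\cA$, and let $f\colon Z\to X$ be a good extraction at $x$. Then there are an allowed $r$ and a Cohen--Macaulay model $(Z,\Delta_r,\cB')$, equal to the given one away from $E$, whose direct image $\cA'$ satisfies $\bR f_*\cA'=\cA$.
\end{proposition}

The statement is local at $x$. So we assume that $X$ is affine and that $\cB$ is an Azumaya algebra on the orbifold $\cU$ over $X\setminus x$. Let $Q$ be its generic fibre. Write
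\[
K_Z+f_*^{-1}\Delta+E=f^*(K_X+\Delta)+aE,
\]
where $a>0$ because $(X,\Delta)$ is klt. Choose an allowed $r\ge1/a$ which is divisible by the ramification index of a maximal $\cO_{Z,E}$-order in $Q$.

Remove from $Z$ the finite set of Lemma~\ref{lem:good}. Let $p\colon\cZ\to Z^\circ$ be the orbifold over what remains, and let $\cE\subset\cZ$ be the smooth divisor over $E$. Then $\cZ\setminus\cE=\cU$ and $p^*E=r\cE$. Lemma~\ref{lem:hereditary}, applied to the maximal order, extends $\cB$ to a reflexive algebra $\cB_0$ on $\cZ$ which is Azumaya in codimension one. After removing finitely many more points of $E$, the algebra $\cB_0$ is Azumaya.

\subsection{Degrees}

Choose a finite surjection $\nu\colon Y^\circ\to\cE$ from a normal surface~\cite[Proposition~2.6]{Vistoli}. It is flat, since $Y^\circ$ is Cohen--Macaulay and $\cE$ is smooth. The surface $Y^\circ$ is the complement of a finite set in a normal projective surface $Y$ which is finite over $E$. Fix an ample Cartier divisor $H$ on $Y$. For a coherent sheaf $T$ on $\cE$, let $\rk T$ be its generic rank and put
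\[
\deg T=c_1(\nu^*T)\cdot H\in\bZ,
\]
where $c_1$ is regarded as a Weil divisor class on $Y$. Rank and degree are additive, and do not change when finitely many points are removed. By d\'evissage they extend to additive functions on coherent sheaves on $\cZ$ with support in $\cE$. They have the following properties.

\begin{enumerate}
\item[(D1)] If $\rk T=0$, then $\deg T\ge0$.
\item[(D2)] For a line bundle $L$ on $\cE$ we have $\deg(T\otimes L)=\deg T+\rk T\cdot\deg L$.
\item[(D3)] For a vector bundle $P$ on $\cE$ there is a constant $c$ such that $\deg T\le c\rk T$ for all coherent subsheaves $T$ of $P$, and $\deg T'\ge-c\rk T'$ for all coherent quotients $T'$ of $P$.
\item[(D4)] $\delta:=-\deg\cO(\cE)|_\cE$ is positive, and $\deg\omega_\cZ|_\cE=-(ar-1)\delta\le0$.
\end{enumerate}

Property (D3) follows from (D1) and the boundedness of the degrees of subsheaves of a torsion-free sheaf on $Y$. Property (D4) holds because $-E$ is $f$-ample and $K_\cZ$ is the pullback of $K_Z+\Delta_r=f^*(K_X+\Delta)+(a-1/r)E$.

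\subsection{A lattice of maximal degree}

Let $j\colon\cU\to\cZ$ be the inclusion. A \emph{lattice} is a coherent right $\cB_0$-submodule $V\subset j_*\cB$ which is reflexive over $\cO_\cZ$ and equals $\cB$ on $\cU$. With $V_-=V\cap\cB_0$, put
\[
d(V)=\deg(V/V_-)-\deg(\cB_0/V_-),\qquad \varrho(V)=\rk(V/V_-)-\rk(\cB_0/V_-).
\]
For lattices $V\subset V'$, additivity gives $d(V')-d(V)=\deg(V'/V)$ and $\varrho(V')-\varrho(V)=\rk(V'/V)$.

\begin{lemma}\label{lem:maximal}
There is a lattice $V$ with the following properties.
\begin{enumerate}
\item Every quotient $\cB_0$-module of $V|_\cE$ which is torsion-free on $\cE$ has degree $\ge0$.
\item Every nonzero coherent $\cB_0$-submodule of $V(\cE)|_\cE$ has degree $<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=\cB_0|_\cE$, and take $c$ as in (D3). Let $V$ be any lattice. Filtering by the order of poles, we see that $V/V_-$ is an extension of subsheaves $T_k\subset P(k\cE)$ with $k\ge1$. Put $T_0=0$. Similarly $\cB_0/V_-$ is an extension of quotients $T'_k$ of $P(-k\cE)$ with $k\ge0$. By (D2) and (D3),
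\[
d(V)+|\varrho(V)|\le\sum_{k\ge0}(c+1-k\delta)(\rk T_k+\rk T_k')\le2\rk P\sum_{k\ge0}\max(c+1-k\delta,0).
\]
The right-hand side is finite and independent of $V$. So the integer $d$ attains a maximum, and $\varrho$ is bounded on the lattices which attain it. Among these choose $V$ with $\varrho(V)$ maximal.

If $T'$ is a quotient as in (1), the kernel of $V\to T'$ is reflexive, hence a lattice. Its value of $d$ is $d(V)-\deg T'$, so $\deg T'\ge0$.

Let $T\subset V(\cE)/V$ be as in (2). Since $V$ is reflexive, $V(\cE)/V$ is torsion-free on $\cE$, so $\rk T>0$. Let $V'\subset V(\cE)$ be the reflexive hull of the preimage of $T$. This is a lattice with $\varrho(V')>\varrho(V)$, and so $d(V')<d(V)$. On the other hand $d(V')\ge d(V)+\deg T$ by (D1).
\end{proof}

Fix such a lattice. Let $\Sigma'\subset E$ be a finite set containing the points already removed and the points where $V$ is not locally free. Let $Z'=Z\setminus\Sigma'$, and let $\cZ'$ and $\cE'$ be the parts of $\cZ$ and $\cE$ over $Z'$. On $\cZ'$ the module $V$ is locally projective over the Azumaya algebra $\cB_0$. So
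\[
\cB'=\cEnd_{\cB_0}(V)|_{\cZ'}
\]
is an Azumaya algebra, and it restricts to $\cB$ on $\cU$.

\begin{lemma}\label{lem:nosections}
If $L$ is a line bundle on $\cE$ with $\deg L\le-\delta$, then $H^0(\cE',\cB'\otimes L)=0$.
\end{lemma}

\begin{proof}
A nonzero section is a nonzero $\cB_0$-linear map $V|_{\cE'}\to V|_{\cE'}\otimes L$. Let $I$ be its image. It extends to a torsion-free quotient module of $V|_\cE$, so $\deg I\ge0$. Also $I\otimes L^{-1}(\cE)$ extends to a submodule of $V(\cE)|_\cE$. Hence
\[
\deg I<\rk I\cdot(\deg L+\delta)\le0,
\]
which is a contradiction.
\end{proof}

\subsection{Vanishing}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
The triple $(Z,\Delta_r,\cB')$ is a model by Lemma~\ref{lem:good}. Its direct image $\cA'$ is Cohen--Macaulay on $Z'$. We check the two assumptions of Lemma~\ref{lem:criterion}, with $\Sigma=\{x\}$.

(a) As $\cA'$ is torsion-free, $H^1_{E\cap Z'}(Z',\cA')$ is the space of sections over $\cZ'$ of $j_*\cB/\cB'$. This sheaf has an exhaustive increasing filtration with quotients $\cB'(k\cE)|_{\cE'}$ for $k\ge1$. These have no sections by Lemma~\ref{lem:nosections}.

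(b) For $k\ge0$ let $\cA'_k\subset\cA'$ be the reflexive extension to $Z$ of $p_*(\cB'(-k\cE))$. The quotient $\cF_k=\cA'_k/\cA'_{k+1}$ is a coherent sheaf on the normal projective surface $E$. On $E\cap Z'$ it is $p_*(\cB'(-k\cE)|_{\cE'})$. By Serre duality, and since $\omega_E$ is torsion-free,
\[
H^2(E,\cF_k)^*=\Hom_E(\cF_k,\omega_E)\subset\Hom_{E\cap Z'}(\cF_k,\omega_E)=\Hom_{\cE'}\bigl(\cB'(-k\cE)|_{\cE'},\omega_{\cE'}\bigr).
\]
The last equality is duality for a coarse space map. Locally it is the identity $\Hom_{S^G}(M^G,\omega_{S^G})=\Hom_S(M,\omega_S)^G$ for an equivariant module $M$. The reduced trace identifies $\cB'$ with its dual. By adjunction the last space is therefore
\[
H^0\bigl(\cE',\cB'\otimes\omega_\cZ((k+1)\cE)|_{\cE'}\bigr).
\]
By (D4) the line bundle here has degree at most $-\delta$, so Lemma~\ref{lem:nosections} gives $H^2(E,\cF_k)=0$.

When $k$ is large and divisible, $\cA'_k=\cA'\otimes\cO_Z(-(k/r)E)$ has no higher cohomology, by Serre vanishing. Descending induction on $k$ now gives $H^2(Z,\cA')=0$.
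\end{proof}

\begin{situation}\label{sit:orbifold}
$p\colon\cX\to X$ is the coarse space of a three-dimensional orbifold, $\cB$ is a reflexive algebra on $\cX$ which is Azumaya in codimension one, and $p_*\cB$ is Cohen--Macaulay. The finitely many points where $\cB$ is not locally free are called \emph{bad}.
\end{situation}

\begin{corollary}\label{cor:orbifold}
Let $\cA$ be the direct image of a Cohen--Macaulay model on $X$. There are a pair $(\cX_o,\cB_o)$ as in Situation~\ref{sit:orbifold} and a proper birational morphism $\cX_o\to X$ under which the derived direct image of $\cB_o$ is $\cA$. Moreover every bad point lies on a smooth divisor of $\cX_o$.
\end{corollary}

\begin{proof}
A model has finitely many non-orbifold points, by Lemma~\ref{lem:orbifold}(3). At each of them apply Proposition~\ref{prop:lift} to the extraction of Lemma~\ref{lem:kollar}. The non-orbifold points of the new model lie on the exceptional divisors, so they all have type $\le\mu$ for some $\mu$. At each of them apply Proposition~\ref{prop:lift} to the extraction of Lemma~\ref{lem:weighted}. This replaces $\mu$ by $\mu-1$. After at most $\mu$ such rounds all points are orbifold points.

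Extend the algebra reflexively to the whole orbifold. This does not change its direct image, so we are in Situation~\ref{sit:orbifold}. Finally apply Proposition~\ref{prop:lift} at each bad point, to a good extraction of type $\le0$ from Lemma~\ref{lem:filtration}. The result is again an orbifold. The new exceptional divisors on it are smooth, and they contain all the bad points of the reflexive extension of the new algebra.
\end{proof}

\section{The Azumaya algebra on $\cY$}\label{sec:flatten}

It remains to remove the bad points without creating cohomology. We do this by blow-ups with one-dimensional fibres.

\begin{definition}
In Situation~\ref{sit:orbifold}, a \emph{flattening} of $(\cX,\cB)$ consists of a finite sequence of blow-ups $g\colon\cY\to\cX$ with nowhere dense centres and $\cY$ smooth, and an Azumaya algebra $\cC$ on $\cY$. We require that $\cC=g^*\cB$ over the complement of the bad points, and that $\bR(pg)_*\cC=p_*\cB$.
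\end{definition}

Note that $\cY$ is an orbifold whose coarse space is projective over $X$.

\begin{lemma}\label{lem:glue}
If every bad point has an open neighbourhood with a flattening, then $(\cX,\cB)$ has a flattening.
\end{lemma}

\begin{proof}
For each bad point $z$ let $(\cY_z,\cC_z)$ be a flattening over a neighbourhood $\cX_z$ which contains no other bad point. Taking closures of the centres extends $\cY_z\to\cX_z$ to a sequence of blow-ups of $\cX$. There is a sequence of blow-ups $g\colon\cY\to\cX$ which dominates all of these, and by functorial resolution we may take $\cY$ to be smooth.

Each $h_z\colon g^{-1}(\cX_z)\to\cY_z$ is a representable, projective and birational morphism of smooth stacks. So $\bR h_{z*}h_z^*\cC_z=\cC_z$. The algebras $h_z^*\cC_z$, and the algebra $g^*\cB$ over the complement of the bad points, agree on overlaps. They glue to the required $\cC$.
\end{proof}

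For a point $z$ let $\ell(z)$ be the length of $\cExt^1_{\cO}(\cB,\cO)$ at $z$, measured on an \'etale cover by a scheme. A reflexive sheaf on a smooth threefold has projective dimension at most one, so $z$ is bad if and only if $\ell(z)>0$.

\begin{lemma}\label{lem:curve}
In Situation~\ref{sit:orbifold}, suppose that $z$ is the only bad point. Let $g\colon\cX'\to\cX$ be the blow-up of a smooth curve through $z$, and let $\cB'=(g^*\cB)^{\vee\vee}$. Then $(\cX',\cB')$ is again as in Situation~\ref{sit:orbifold}, and $\bR(pg)_*\cB'=p_*\cB$. Every bad point $z'$ of $\cX'$ lies over $z$ and has $\ell(z')<\ell(z)$.
\end{lemma}

\begin{proof}
Outside the curve $g^{-1}(z)$ we have $\cB'=g^*\cB$. So $\cB'$ is an algebra, Azumaya outside that curve, and $\bR g_*\cB'=\cB$ away from $z$. The map of coarse spaces has fibres of dimension at most one. The claims about direct images now follow from Lemma~\ref{lem:criterion}.

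For the lengths we may assume that $\cX$ is an affine scheme, with a resolution $0\to F_1\to F_0\to\cB\to0$ by free modules. Let $M=\cExt^1(\cB,\cO)$, the cokernel of $F_0^\vee\to F_1^\vee$. The resolution stays exact after pullback. Hence $\cExt^1(g^*\cB,\cO)=g^*M$. Also $g^*\cB$ is torsion-free, as it has projective dimension at most one and is locally free in codimension one. The quotient $\cB'/g^*\cB$ is supported in codimension at least two, so its $\cExt^1$ into $\cO$ vanishes. Thus
\[
M':=\cExt^1(\cB',\cO)\subset g^*M.
\]
The kernel of $g^*F_1^\vee\to g^*M$ is a quotient of $g^*F_0^\vee$. Since the fibres of $g$ have dimension at most one, this kernel has no $R^1g_*$. So $M\to H^0(g^*M)$ is surjective.

The sheaf $g^*M$ is generated by its sections and is supported on all of $g^{-1}(z)$, while $M'$ has finite length. So $H^0(M')$ is a proper subspace of $H^0(g^*M)$, and $M'$ has smaller length than $M$.
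\end{proof}

\begin{proposition}\label{prop:flatten}
In Situation~\ref{sit:orbifold}, suppose that every bad point lies on a smooth divisor. Then $(\cX,\cB)$ has a flattening.
\end{proposition}

\begin{proof}
We use induction on the largest value of $\ell$. By Lemma~\ref{lem:glue} we may replace $\cX$ by any neighbourhood of a bad point $z$, which we take to contain no other bad point.

We first find a smooth curve through $z$. Assume that $X$ is affine, so that vector bundles on $\cX$ are projective objects of $\coh\cX$. Let $\fm$ be the ideal of the reduced point $z$, and let $\cD$ be a smooth divisor through $z$. Then $\cO(-\cD)|_z$ is a one-dimensional subrepresentation of the representation $\fm/\fm^2=\Omega_\cX|_z$ of the stabilizer. Lift this inclusion to a map $\cO(-\cD)\to\Omega_\cX$. After shrinking $X$, its cokernel $\cN$ is a vector bundle of rank two. Choose an equivariant splitting $\cN|_z\to\fm/\fm^2$ and lift it to $\cN\to\fm$. After shrinking $X$ again, the image is the ideal of a smooth curve.

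Apply Lemma~\ref{lem:curve} to this curve. The bad points of $\cX'$ lie on the smooth exceptional divisor and have smaller $\ell$. So $(\cX',\cB')$ has a flattening, and this is also a flattening of $(\cX,\cB)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi\colon\cY\to X$ be a proper birational morphism from an orbifold, and let $\cB$ be an Azumaya algebra on $\cY$ with $\bR\pi_*\cB=\cA$. Duality for the coarse space map, followed by Grothendieck duality, gives
\begin{equation}\label{eq:duality}
\bR\cHom_X(\cA,\omega_X^\bullet)\simeq\bR\pi_*(\cB\otimes\omega_\cY)[3].
\end{equation}
So in this case $\cA$ is Cohen--Macaulay if and only if $R^i\pi_*(\cB\otimes\omega_\cY)=0$ for $i>0$. In particular an order with a rational resolution is Cohen--Macaulay.

Conversely let $\cA$ be Cohen--Macaulay. As $(X,\Delta_\cA)$ is of klt type, there is a small projective $\bQ$-factorialization $f\colon X_1\to X$~\cite[Corollary~1.4.3]{BCHM}. It contracts finitely many curves. The order $\cA_1=(f^*\cA)^{\vee\vee}$ is tame, and $(X_1,\Delta_{\cA_1})$ is klt. By Lemma~\ref{lem:criterion}, $\cA_1$ is Cohen--Macaulay and $\bR f_*\cA_1=\cA$. Apply to $\cA_1$ in turn Lemma~\ref{lem:model}, Corollary~\ref{cor:orbifold} and Proposition~\ref{prop:flatten}. We obtain an Azumaya algebra $\cB$ on an orbifold $\cY$ with $\bR\pi_*\cB=\cA$. By~\eqref{eq:duality} it is a rational resolution.
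\end{proof}

\section{Applications and complements}

\subsection{Smooth orders and the gerbe $\cG$}

The next result was observed by Ingalls and Yasuda~\cite{IY}. We recall how it follows from the work of Stafford and Van den Bergh.

\begin{proposition}\label{prop:klt}
If $\cA$ is smooth, then $(X,\Delta_\cA)$ is klt.
\end{proposition}

\begin{proof}
Let $\omega_\cA=\cHom_X(\cA,\omega_X)$. By~\cite[\S\S2--3]{SVdB} this bimodule is invertible, and locally on $X$ there is a bimodule isomorphism $\omega_\cA^{\otimes n}\simeq\cA$ with $n>0$. For the least such $n$, the algebra $\Gamma=\bigoplus_{i=0}^{n-1}\omega_\cA^{\otimes i}$ is prime and homologically homogeneous. Its centre therefore has rational singularities~\cite[Theorem~1.1]{SVdB}.

The reduced trace identifies the localization of $\omega_\cA$ at a prime divisor $D$ with $J^{1-e_D}\otimes\omega_X$, where $J$ is the radical. So the central sections of $\omega_\cA^{\otimes i}$ form the sheaf $\cO_X(\lfloor i(K_X+\Delta_\cA)\rfloor)$. Moreover $\omega_\cA^{\otimes i}\simeq\cA$ if and only if $i(K_X+\Delta_\cA)$ is an integral principal divisor. Hence the centre of $\Gamma$ is the index one cover of $(X,\Delta_\cA)$. It has rational singularities and a Cartier canonical divisor, so it is canonical~\cite[Corollary~5.24]{KM}. We conclude by~\cite[Proposition~5.20]{KM}.
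\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
By Proposition~\ref{prop:klt} and Theorem~\ref{thm:main}, there is a rational resolution $(\cY,\cB)$ of $\cA$. All bounded complexes of coherent modules over $\cA$ or $\cB$ are perfect. So we have a functor
\[
\Phi\colon\Db\module\cA\to\Db\module\cB,\qquad\Phi(M)=\pi^{-1}M\otimes^{\bL}_{\pi^{-1}\cA}\cB,
\]
with right adjoint $\bR\pi_*$. Whether the unit $M\to\bR\pi_*\Phi(M)$ is an isomorphism is a local question on $X$, and locally $M$ lies in the thick subcategory generated by $\cA$. As $\bR\pi_*\cB=\cA$, the functor $\Phi$ is fully faithful.

Let $(-)^\dagger$ denote the dual of a perfect complex over $\cA$ or $\cB$. It exchanges right and left modules and commutes with extension of scalars. So $M\mapsto(\bR\pi_*M^\dagger)^\dagger$ is a left adjoint of $\Phi$, and the image of $\Phi$ is admissible.

Let $\cG\to\cY$ be the $\mu_N$-gerbe of rank $N$ vector bundles $V$ equipped with an isomorphism $\cEnd(V)\simeq\cB$ and a trivialization of $\det V$. The universal bundle $V$ is $1$-twisted, and $\cEnd(V)$ is the pullback of $\cB$. Hence $\bR\rho_*\cEnd(V)=\cA$. Tensoring with $V$ over $\cB$ gives $\module\cB\simeq\coh^{(1)}\cG$, as in~\cite[\S5]{FIOS}.
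\end{proof}

For any Cohen--Macaulay order as in Theorem~\ref{thm:main}, the same argument embeds the perfect complexes over $\cA$ fully faithfully into $\Db\coh^{(1)}\cG$.

\begin{proof}[Proof of Corollary~\ref{cor:modifying}]
The order $\cA=\cEnd(M)$ is tame with $\Delta_\cA=0$. Let $(\cY,\cB)$ be a rational resolution. Choose a nonzero reflexive coherent left $\cB$-submodule $V$ of $M\otimes\bC(X)$. \'Etale locally $\cB$ is a matrix algebra, and $V$ corresponds under Morita equivalence to a reflexive sheaf of rank one. This is a line bundle because $\cY$ is smooth. So $V$ is a vector bundle and $\cB=\cEnd(V)$.
\end{proof}

\subsection{Limits of the correspondence}

We return to the algebra $\cA$ of Example~\ref{ex:sklyanin}. It is connected graded of global dimension $3$~\cite{ATV}. The elements $a=x^2$, $b=y^2$ and $c=z^2$ are central, and $\cA$ is the Clifford algebra of a ternary quadratic form over $\bC[a,b,c]$ with discriminant
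\[
h=(8+2\lambda^3)abc-2\lambda^2(a^3+b^3+c^3).
\]
For general $\lambda$ this cubic is smooth. So $\cA$ is a smooth order of degree $2$ over its centre $X=\{w^2=h\}$, which has an isolated singularity at the origin.

\begin{proposition}\label{prop:sharp}
Let $\cY$ be an orbifold which is proper and birational over this $X$, and let $\cB$ be an Azumaya algebra on $\cY$. There is no $\cO_X$-linear equivalence $\Db\module\cA\simeq\Db\module\cB$.
\end{proposition}

\begin{proof}
Such an equivalence preserves the objects supported over the origin. The only simple $\cA$-module supported there is $\bC$. Let $M$ and $M'$ be nonzero complexes of $\cA$-modules with this support. The top cohomology of $M$ surjects onto $\bC$, which embeds into the bottom cohomology of $M'$. This gives a nonzero map from $M$ to a shift of $M'$.

On the other hand, $\cB$-modules supported at distinct points of $\cY$ are orthogonal. So the fibre of $\cY$ over the origin is a single point. By Zariski's main theorem, $X$ is then the coarse space of $\cY$ near the origin, and has a quotient singularity. But an isolated three-dimensional hypersurface singularity has a simply connected link, so it is not a quotient singularity.
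\end{proof}

\begin{remark}\label{rem:higher}
In dimension $n$, the inequalities of Lemma~\ref{lem:maximal} bear on $R^1f_*$ and, by duality, on $R^{n-1}f_*$. For $n=3$ there are no other higher direct images. For $n\ge4$ our argument gives no information in the degrees $2,\dots,n-2$, and we leave Question~\ref{q:main} open for smooth orders of these dimensions.
\end{remark}

\end{document}
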